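\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ups}{\Upsilon}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}

\title[Sharp asymptotics for layered permutations]{Sharp asymptotics and exact
maximizers of principal evaluations of Schubert polynomials for layered
permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v(n)$ be the maximum of $\mathfrak S_w(1,\ldots,1)$ over layered
permutations $w\in S_n$. Morales, Pak and Panova proved that
$\log v(n)=\gamma n^2+O(n)$. We determine $v(n)$ up to a bounded factor. The
expansion of $\log v(n)$ continues with explicit terms of order $n$,
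$(\log n)^2$ and $\log n$, and ends with an irregular rounding term. We find
the typical size of this term in closed form, and prove that its ratio to
$\log n$ has no limit. We also find all maximizers for every $n$. There are at
most three, and one of them is produced by a greedy rule.
\end{abstract}

\maketitle

\section{Introduction}

An extremal problem in algebraic combinatorics is often solved by passing to a
continuous limit. This gives the leading term and a limit shape, but it forgets
that the parameters were integers. This paper treats a problem on Schubert
polynomials in which the lost information can be recovered. The extremal objects
can be found exactly, and the effect of integrality on the maximum can be
isolated and measured.

\subsection*{Main results}
For $w\in S_n$, the \emph{principal evaluation} $\Ups_w:=\mathfrak S_w(1,\ldots,1)$
of the Schubert polynomial counts the reduced pipe dreams of~$w$.
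Stanley~\cite{St} asked for the growth of $u(n):=\max_{w\in S_n}\Ups_w$, and for
the shape of the maximizers.

The \emph{layered permutation} $w(b_r,\ldots,b_1)\in S_n$ is obtained by cutting
$1,2,\ldots,n$ into consecutive \emph{layers} of sizes $b_r,\ldots,b_1\ge1$ and
reversing each layer. Let $v(n)$ be the maximum of $\Ups_w$ over layered
$w\in S_n$. Morales, Pak and Panova answered both of Stanley's questions in this
class. All logarithms below are natural.

\begin{theorem}[{\cite[Thm.~1.3 and Lemma~3.5]{MPP}}]\label{t:MPP}
There are constants $\gamma\approx0.2032558981$ and $\al\approx0.4331818312$
such that $\log v(n)=\gamma n^2+O(n)$. The maximum is attained at layered
permutations with $b_i\sim(1-\al)\al^{i-1}n$ for each fixed~$i$.
\end{theorem}

Merzon and Smirnov~\cite{MeS} had conjectured that $u(n)=v(n)$. Anderson, Panova
and Petrov~\cite{APP} disproved this at $n=17$, and Setiabrata~\cite{Set}
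recently proved that $\lim n^{-2}\log u(n)$ exists. Analogues of
Theorem~\ref{t:MPP} for other specializations and for Grothendieck polynomials
are given in~\cite{Zh,MPPY}. To our knowledge, the error term $O(n)$ in
Theorem~\ref{t:MPP} has not been improved.

We reduce this error to $O(1)$. Let $L:=\log(1/\al)$ and
$k=k(n):=\lfloor(\log n)/L\rfloor$, and put
\begin{equation}\label{eq:D}
D(n)\,:=\,\min\Bigl\{\,\sum_{i=1}^{k}(n_i-\al n_{i-1}+\beta)^2\ :\
n_0=n,\ \ n_1,\ldots,n_k\in\zz\Bigr\}.
\end{equation}
The constant $\beta\approx0.69695$, like the other constants in the next
theorem, is given exactly below. Rounding one term at a time shows that
$0\le D(n)\le k/4$.

\begin{theorem}\label{t:main}
We have
\[
\log v(n)\,=\,\gamma n^2-\delta n-\lambda(\log n)^2+\eta\log n-\theta D(n)+O(1),
\]
where $\delta\approx0.60354$, $\lambda\approx0.02490$, $\eta\approx0.46610$ and
$\theta\approx0.52943$. In particular,
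\[
\log v(n)\,=\,\gamma n^2-\delta n-\lambda(\log n)^2+O(\log n).
\]
\end{theorem}

The term $D(n)$ measures how closely integers can follow a shifted geometric
progression. It has a typical size, but no asymptotic formula valid for
all~$n$.

\begin{theorem}\label{t:typical}
Along a set of integers $n$ of natural density one,
\[
\frac{D(n)}{k(n)}\ \longrightarrow\
\mu\,:=\,\frac{1+2\al+\al^4}{12(1+\al)^2}\,\approx\,0.07715 .
\]
On the other hand, $\liminf D(n)/k(n)\le\al^2/4<0.047$. Thus the ratio
\[
\frac{\log v(n)-\gamma n^2+\delta n+\lambda(\log n)^2}{\log n}
\]
tends to $\eta-\theta\mu/L\approx0.41728$ along a set of density one, but has no
limit.
\end{theorem}

We now turn to the maximizers. Define layered permutations $w^{(n)}\in S_n$
greedily, starting from $w^{(1)}=w(1)$. Given $w^{(n)}=w(b_r,\ldots,b_1)$, set
$b_{r+1}=0$ and form the $r+1$ permutations obtained by increasing a single
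$b_i$ by one. Let $w^{(n+1)}$ be the one with the largest value of~$\Ups$,
breaking ties in favor of the largest~$i$.

\begin{theorem}\label{t:greedy}
For every $n\ge1$ we have $\Ups_{w^{(n)}}=v(n)$. The other layered permutations
attaining $v(n)$ are exactly those obtained from $w^{(n)}$ by one of the
following replacements of its initial layers, when these are present:
\[
(1,1,\ldots)\,\to\,(2,\ldots),\qquad\quad(1,1,3,\ldots)\,\to\,(1,4,\ldots).
\]
In particular, there are at most three maximizers.
\end{theorem}

\begin{theorem}\label{t:shape}
Every layered permutation $w(b_r,\ldots,b_1)$ attaining $v(n)$ satisfies
\[
r=k(n)+O(1)\qquad\text{and}\qquad b_i=(1-\al)\al^{i-1}n+O(1),
\]
uniformly in $1\le i\le r$. Moreover,
$|b_1-(1-\al)n-\beta|\le\frac{1+\al}{2}+o(1)$. So for large~$n$, the size $b_1$
is the floor or the ceiling of $(1-\al)n+\beta$.
\end{theorem}

\begin{remark}
On the basis of the values for $n\le300$, it was suggested in
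\cite[Rem.~3.6]{MPP} that $n^{-2}\log_2v(n)=\gamma/\log2-1/n+o(1/n)$. By
Theorem~\ref{t:main}, the coefficient of $-1/n$ is in fact
$\delta/\log2\approx0.8707$. The table in~\cite{MPP} gives
$\log v(300)\approx18113.7$. For this $n$ we have $\gamma n^2\approx18293.0$,
while the first four terms in Theorem~\ref{t:main} add up to about $18113.8$.
\end{remark}

\subsection*{Exact constants}
As in~\cite{MPP}, let
\[
f(x):=x^2\log x-\tfrac12(1-x)^2\log(1-x)-\tfrac12(1+x)^2\log(1+x)+2x\log2 .
\]
Note that $f(1)=0$ and $f''(x)=\log\frac{x^2}{1-x^2}$. The number $\al$ is the
root in $(0,1)$ of $2xf(x)+(1-x^2)f'(x)$, that is,
\begin{equation}\label{eq:alpha}
(1-\al)^2\log(1-\al)-(1+\al)^2\log(1+\al)+2\al\log\al+2(1+\al^2)\log2=0,
\end{equation}
and $\gamma=f(\al)/(1-\al^2)$. We need two more functions:
\begin{align*}
g(x)&:=\tfrac12\,x\log x+\tfrac12(1-x)\log(1-x),\\
h(x)&:=\tfrac12\,\zeta'(-1)+\tfrac5{24}\log2-\tfrac1{24}\log\frac{x(1-x)}{(1+x)^2}\,.
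\end{align*}
The new constants are
\begin{gather*}
\delta:=-\frac{g(\al)}{1-\al}\,,\qquad
\theta:=\frac12\log\frac{1-\al^2}{\al^2}-\gamma,\qquad
\beta:=\frac{L}{4\theta(1-\al)}\,,\\
\lambda:=\frac1{48L}\,,\qquad
\eta:=\frac{h(\al)+\theta\beta^2}{L}-\frac1{48}\,.
\end{gather*}

\subsection*{Outline of the paper}
Section~\ref{s:back} collects the product formulas. We prove
Theorem~\ref{t:greedy} in Section~\ref{s:exact}, Theorems~\ref{t:main}
and~\ref{t:shape} in Section~\ref{s:asy}, and Theorem~\ref{t:typical} in
Section~\ref{s:round}. Section~\ref{s:fin} contains final remarks and open
problems. The proofs use the recursion from~\cite{MPP}, but neither its
estimates nor its table.

\section{Background}\label{s:back}

\subsection{Layered permutations}
The \emph{chain} of $w=w(b_r,\ldots,b_1)\in S_n$ is the sequence
$n=n_0>n_1>\cdots>n_r=0$ with $b_i=n_{i-1}-n_i$. For $m,p\ge0$, let
\[
F(m,p)\,:=\,\prod_{1\le i<j\le p}\frac{2m+i+j-1}{i+j-1}\,.
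\]
The next formula rests on results of Fomin--Kirillov~\cite{FK} and
Proctor~\cite{Pr}.

\begin{theorem}[{\cite[Thm.~2.1 and Prop.~2.2]{MPP}}]
For every layered permutation $w$, we have $\Ups_w=\prod_{i=1}^rF(n_i,b_i)$.
\end{theorem}

With $v(0):=1$, it follows that
\begin{equation}\label{eq:rec}
v(n)\,=\,\max_{0\le m<n}\,v(m)\,F(m,n-m).
\end{equation}
The values $v(0),\ldots,v(8)$ are $1,1,1,2,5,14,84,660,9438$.

\subsection{Product formulas for ratios}
Let $n=m+p$. Directly from the definition,
\begin{equation}\label{eq:R}
R(m,p):=\frac{F(m,p+1)}{F(m,p)}=\prod_{i=1}^p\frac{2m+p+i}{p+i}
=\frac{(2n)!\,p!}{(n+m)!\,(2p)!}\,.
\end{equation}
Let $\Phi(N):=1!\,2!\cdots(N-1)!$ and $P(N):=1\cdot3\cdots(2N-1)$. Induction on
$p$ gives
\begin{equation}\label{eq:Phi}
F(m,p)^2=\frac{\Phi(2n)\,\Phi(2m)\,\Phi(p)^2}{\Phi(n+m)^2\,\Phi(2p)}\cdot
\frac{P(m)\,P(p)}{P(n)}\,.
\end{equation}
From \eqref{eq:R} and \eqref{eq:Phi} we obtain two more ratios:
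\begin{align}
T(m,p)&:=\frac{F(m+1,p)}{F(m,p)}=\frac{(2n)!\,(2m+1)!}{(n+m)!\,(n+m+1)!}\,,
\label{eq:T}\\
Z(m,p)&:=\frac{F(m,p+1)}{F(m+1,p)}=\frac{p!\,(2m+p+1)!}{(2p)!\,(2m+1)!}
=\prod_{i=1}^p\frac{2m+1+i}{p+i}\,.\label{eq:Z}
\end{align}
Note that $T(m,p)=\prod_{i<j}\frac{2m+i+j+1}{2m+i+j-1}$ is weakly decreasing
in~$m$.

\section{Permutations attaining $v(n)$}\label{s:exact}

\subsection{The outline}
Call $m$ \emph{optimal for $n$} if it attains the maximum in~\eqref{eq:rec}, and
let $m(n)$ be the largest such~$m$. A layered permutation attains $v(n)$ if and
only if each $n_i$ in its chain is optimal for $n_{i-1}$. Put
$\rho(n):=v(n+1)/v(n)$. The ratio of two consecutive terms in~\eqref{eq:rec} is
\begin{equation}\label{eq:K}
K_n(j):=\frac{v(j+1)\,F(j+1,n-j-1)}{v(j)\,F(j,n-j)}=\frac{\rho(j)}{Z(j,n-j-1)}\,,
\qquad0\le j\le n-2.
\end{equation}
We first confine $m(n)$ to a window. We then show that the sequences $K_n$ and
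$K_{n+1}$ interlace, which gives $m(n+1)-m(n)\in\{0,1\}$. Finally, we use primes
to find all ties.

\subsection{Technical estimates}
Let
\[
\omega(x):=2f(x)-xf'(x)=2x\log2-(1+x)\log(1+x)-(1-x)\log(1-x).
\]
Since $\omega'(x)=\log\frac{4(1-x)}{1+x}$, the function $\omega$ is concave on
$[0,1]$. It vanishes at both ends, and its maximum is
$\omega(3/5)=\log\frac{25}{16}$. We use the numerical bounds
\[
0.348<\omega(1/3)<0.349,\qquad\omega(3/4)>0.405,\qquad f(3/4)<0.0645 .
\]

\begin{lemma}\label{l:est}
Let $n=m+p\ge1$ and $x=m/n$. Then
\[
n\,\omega(x)-\log(1+x)\,\le\,\log R(m,p)\,\le\,n\,\omega(x).
\]
If $m,p\ge1$, then also $\log F(m,p)\le n^2f(x)-\frac n2\,\omega(x)$.
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. Otherwise $\log R(m,p)=\sum_{i=1}^p\phi(p+i)$, where
$\phi(t)=\log(1+2m/t)$ is weakly decreasing. Now
$\int_p^{2p}\phi=n\,\omega(x)$ and $\phi(p)-\phi(2p)=\log(1+x)$, which gives the
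first claim.

Next, let $\sigma(t):=t\,\omega(m/t)$ for $t\ge m$. This function is concave, it
vanishes at $t=m$, and it is the derivative of $t^2f(m/t)$. By the first claim
and the trapezoid rule,
\[
\log F(m,p)\,\le\,\sum_{t=m}^{n-1}\sigma(t)\,\le\,\int_m^n\sigma-\frac{\sigma(n)}2
\,=\,n^2f(x)-\frac n2\,\omega(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:rho}
For all $n\ge0$ we have $1\le\rho(n)\le(25/16)^n$. If $n\ge1$ and
$\frac{n-1}3\le m(n)\le\frac n2$, then $\log\rho(n)\ge0.348\,n-0.76$.
\end{lemma}

\begin{proof}
We have $\rho(0)=1$, and $\rho(n)\ge1$ because $F(n,1)=1$. Let $n\ge1$, and let
$m$ be optimal for $n+1$. Then
\[
v(n+1)=v(m)\,F(m,n-m)\,R(m,n-m)\le v(n)\,R(m,n-m),
\]
and the upper bound follows from Lemma~\ref{l:est}. For $m=m(n)$ we similarly
have $\rho(n)\ge R(m,n-m)$. Since $\omega$ is concave, increasing on $[0,1/2]$,
and $\omega(0)=0$, the hypothesis gives
\[
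\log\rho(n)\,\ge\,n\,\omega\Bigl(\frac{n-1}{3n}\Bigr)-\log\frac32
\,\ge\,(n-1)\,\omega(1/3)-\log\frac32\,\ge\,0.348\,n-0.76 .\qedhere
\]
\end{proof}

\subsection{Locating the optimum}

\begin{lemma}\label{l:window}
For all $n\ge1$ we have $\frac{n-1}3\le m(n)\le\frac n2$.
\end{lemma}

\begin{proof}
Let $m=m(n)$ and $p=n-m$. If $n\ge3m+2$, then $Z(m,p-1)\le1$ by~\eqref{eq:Z}.
Hence $K_n(m)\ge1$, so $m+1$ is also optimal, a contradiction. This proves the
lower bound. For the upper bound we use induction on~$n$. Suppose that $m>p$.

\emph{Case 1: $m\le3p$.} By~\eqref{eq:Z} and the convexity of
$t\mapsto\log(1+c/t)$ for $c>0$,
\[
Z(m-1,p)\,\ge\,\Bigl(\frac{4m+p-1}{3p+1}\Bigr)^p.
\]
We claim that the right side exceeds $(25/16)^{m-1}$. Its logarithm is concave
in~$m$, so it is enough to check $m=p+1$ and $m=3p$. For $m=p+1$, the base
exceeds $5/3>25/16$. For $m=3p$ and $p\ge4$, the base is at least
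$51/13>(25/16)^3$. For $m=3p$ and $p=1,2,3$, the claim reads
\[
3>(25/16)^2,\qquad(25/7)^2>(25/16)^5,\qquad(19/5)^3>(25/16)^8,
\]
all of which hold. By Lemma~\ref{l:rho} we get $K_n(m-1)<1$, so $m$ is not
optimal.

\emph{Case 2: $m>3p$.} Now $x=m/n>3/4$ and $n\ge5$. On $[3/4,1]$ the function
$f$ is convex and $\omega$ is concave, and both vanish at~$1$. Hence
$f(x)\le0.258(1-x)$ and $\omega(x)\ge1.62(1-x)$, and Lemma~\ref{l:est} gives
\[
\log F(m,p)\,\le\,p\,(0.258\,n-0.81).
\]
On the other hand, $F(m,p)=v(n)/v(m)$. By induction and Lemma~\ref{l:rho},
\[
\log F(m,p)=\sum_{t=m}^{n-1}\log\rho(t)\,\ge\,p\,\bigl(0.174(n+m-1)-0.76\bigr)
\,>\,p\,(0.304\,n-0.94).
\]
The two bounds force $n<3$, a contradiction.
\end{proof}

\subsection{Interlacing}
Let $I_n:=\{j\ge0:2j+2\le n\}$. By Lemma~\ref{l:window}, the optimal values for
$n$ are determined by the ratios $K_n(j)$ with $j\in I_n$.

\begin{lemma}\label{l:nest}
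For all $n\ge1$, the sequence $K_n$ is strictly decreasing on $I_n$, and
$m(n+1)-m(n)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We prove at the same time, for all $t\ge0$, the inequality
\begin{equation}\label{eq:94}
\rho(t+1)\,\le\,\tfrac94\,\rho(t).
\end{equation}

\emph{Step 1: the lemma holds for $n$ if \eqref{eq:94} holds whenever
$2t+3\le n$.} By \eqref{eq:Z} and~\eqref{eq:K},
\[
\frac{K_{n+1}(j)}{K_n(j)}=\frac{2(2n-2j-1)}{n+j+1}\,,\qquad
\frac{K_{n+1}(j+1)}{K_n(j)}=\frac{\rho(j+1)}{\rho(j)}\cdot
\frac{(2j+2)(2j+3)}{(n+j+1)(n+j+2)}\,.
\]
The first ratio exceeds $1$ for $j\in I_n$. If $j\ge0$ and $j+1\in I_{n+1}$,
then $n\ge2j+3$. In this case the last fraction is less than $4/9$, so the
second ratio is less than~$1$. Therefore $K_{n+1}$ is strictly decreasing on
$I_{n+1}$. The same argument with $n-1$ in place of $n$ applies to~$K_n$. It
follows that
\[
m(n)=\#\{j\in I_n:K_n(j)\ge1\},
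\]
and likewise for $n+1$. The first ratio now gives $m(n+1)\ge m(n)$, and the
second gives $m(n+1)\le m(n)+1$.

\emph{Step 2: proof of \eqref{eq:94} by induction on~$t$.} The case $t=0$ is
clear. Let $t\ge1$, $m=m(t)$ and $p=t-m$. By induction and Step~1, the lemma
holds for $n=t$ and $n=t+1$. Therefore
\[
\rho(t)=\max\{R(m,p),\ T(m,p)\,\rho(m)\}.
\]
Similarly, according to whether $m(t+1)$ is $m$ or $m+1$, the number $\rho(t+1)$
equals
\[
\max\{R(m,p+1),\ T(m,p+1)\,\rho(m)\}\quad\text{or}\quad
\max\{R(m+1,p),\ T(m+1,p)\,\rho(m+1)\}.
\]
We compare these maxima term by term. Lemma~\ref{l:window} gives $2p\ge t$ and
$3m\ge t-1$, so that
\begin{gather*}
\frac{R(m,p+1)}{R(m,p)}=\frac{(t+1)(2t+1)}{(t+m+1)(2p+1)}<2,\\
\frac{R(m+1,p)}{R(m,p)}=\frac{T(m,p+1)}{T(m,p)}
=\frac{(2t+1)(2t+2)}{(t+m+1)(t+m+2)}\le\frac94\,.
\end{gather*}
Finally, $T(m+1,p)\le T(m,p)$, and $\rho(m+1)\le\frac94\rho(m)$ by induction.
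\end{proof}

\subsection{Ties}
We use Breusch's theorem~\cite{Br}: for every integer $N\ge48$, there is a prime
between $N$ and $9N/8$.

\begin{lemma}\label{l:ties}
The optimal values are $0,1$ for $n=2$, and $1,2$ for $n=5$. Every other $n$ has
a unique optimal value.
\end{lemma}

\begin{proof}
The cases $n=2,5$ are checked directly. By Lemma~\ref{l:nest}, a tie means that
$K_n(j)=1$ for some $j\in I_n$. Put $q=n-j-1\ge j+1$ and $\ell=2j+1-q$, so that
$\rho(j)=Z(j,q)$.

If $\ell<0$, then $Z(j,q)<1$, which is impossible. If $\ell=0$, then $\rho(j)=1$
and $n=3j+2$. For $j\ge2$ we have $m(j)\ge1$, and so
$\rho(j)\ge R(m(j),j-m(j))>1$. Hence $j\le1$ and $n\in\{2,5\}$.

Suppose that $\ell\ge1$. Then \eqref{eq:Z} can be written as
\begin{equation}\label{eq:tie}
\frac{v(j+1)}{v(j)}\,=\,\prod_{i=1}^{\ell}\frac{2q+i}{q+i}\,.
\end{equation}
The right side is less than $2^\ell$. So Lemma~\ref{l:rho} gives $j\le2\ell+2$,
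that is, $q\le3\ell+5$. By the product formula, all prime factors of $v(j)$ and
$v(j+1)$ are at most $2j$. The denominators on the right of \eqref{eq:tie} are
at most $2j+1<2q$. Therefore the interval $(2q,2q+\ell]$ contains no prime.

If $q\ge24$, then $\ell\ge q/4$, and this contradicts Breusch's theorem. If
$q\le23$, then a list of the primes up to $47$ leaves two possibilities:
\[
\ell\le2\ \text{ and }\ q\in\{4,7,10,13,17,19,22\},\qquad\text{or}\qquad
\ell\le4\ \text{ and }\ q\in\{12,16\}.
\]
Since $q\le3\ell+5$ and $q+\ell$ is odd, we are left with
$(j,q)=(2,4)$, $(4,7)$, $(7,12)$. In these cases the left side of \eqref{eq:tie}
is $2$, $14/5$, $143/10$, while the right side is $9/5$, $10/3$, $45/7$. So
there is no tie.
\end{proof}

\subsection{Proof of Theorem~\ref{t:greedy}}
Let $\widetilde w^{(n)}$ be the layered permutation with chain
$n,m(n),m(m(n)),\ldots$ It attains $v(n)$, and its chain is lexicographically
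largest among all maximizers.

By Lemma~\ref{l:nest} and induction, $\widetilde w^{(n+1)}$ is one of the $r+1$
candidates formed from $\widetilde w^{(n)}$. Indeed, if $m(n+1)=m(n)$, then
$b_1$ grows by one. Otherwise $b_1$ is unchanged, and the other layers pass from
$\widetilde w^{(m)}$ to $\widetilde w^{(m+1)}$, where $m=m(n)$. Among the
candidates, a larger index $i$ gives a lexicographically larger chain. Hence
$\widetilde w^{(n)}=w^{(n)}$ for all~$n$.

By Lemma~\ref{l:ties}, the chain of another maximizer can leave the chain of
$w^{(n)}$ only at $2$ or at~$5$. This gives the two replacements in the
theorem.\qed

\section{Asymptotics of $v(n)$ up to a bounded factor}\label{s:asy}

\subsection{The outline}
For $n\ge1$, put
\[
W(n):=\gamma n^2-\delta n-\lambda(\log n)^2+\eta\log n,\qquad
E(n):=\log v(n)-W(n).
\]
Call a pair of integers $(n,m)$ \emph{admissible} if $n\ge2$ and
$n/4\le m\le n/2$. For such a pair, let
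\[
\Delta(n,m):=\log F(m,n-m)+W(m)-W(n).
\]
By Lemma~\ref{l:window}, the pair $(n,m(n))$ is admissible for all $n\ge2$. By
\eqref{eq:rec},
\begin{equation}\label{eq:E}
E(n)\,\ge\,E(m)+\Delta(n,m),\quad\text{with equality for }m=m(n).
\end{equation}
We show that $\Delta$ is close to a negative square, with errors that are
summable along a chain. For a sequence $n_0,n_1,\ldots$, we call
$\eps_i:=n_i-\al n_{i-1}+\beta$ its \emph{offsets}. Below, $C$ denotes absolute
constants.

\subsection{Technical estimates}

\begin{lemma}\label{l:step}
Let $(n,m)$ be admissible, and let $\eps=m-\al n+\beta$. Then
\[
\Delta(n,m)=-\theta\eps^2+O\Bigl((1+|\eps|)^3\,\frac{\log n}{n}\Bigr)
\qquad\text{and}\qquad\Delta(n,m)\le C-\frac{\eps^2}4\,.
\]
\end{lemma}

\begin{proof}
Stirling's formula and the expansion of the Barnes $G$-function
(see \cite[\S5.17]{DLMF}) give
\begin{align*}
\log P(N)&=N\log(2N)-N+\tfrac12\log2+O(1/N),\\
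\log\Phi(N)&=\tfrac12N^2\log N-\tfrac34N^2+\tfrac12N\log(2\pi)
-\tfrac1{12}\log N+\zeta'(-1)+O(1/N).
\end{align*}
Substituting these into \eqref{eq:Phi}, with $x=m/n\in[1/4,1/2]$, we get
\[
\log F(m,n-m)=n^2f(x)+n\,g(x)-\tfrac1{24}\log n+h(x)+O(1/n).
\]
Since $2\lambda L=1/24$, it follows that
\[
\Delta(n,m)=-n^2\psi(x)+n\,\varphi(x)+\chi(x)
-2\lambda\,(\log n)\log(x/\al)+O(1/n),
\]
where
\begin{gather*}
\psi(x):=\gamma(1-x^2)-f(x),\qquad\varphi(x):=g(x)+\delta(1-x),\\
\chi(x):=h(x)-\lambda(\log x)^2+\eta\log x .
\end{gather*}
By the definitions of the constants,
\begin{gather*}
\psi(\al)=\psi'(\al)=\varphi(\al)=0,\qquad\psi''(\al)=2\theta,\\
\varphi'(\al)=-\frac{L}{2(1-\al)}=-2\theta\beta,\qquad\chi(\al)=-\theta\beta^2 .
\end{gather*}
Put $d=n(x-\al)=\eps-\beta$. Taylor expansion at $\al$ gives the main term
$-\theta(d^2+2\beta d+\beta^2)=-\theta\eps^2$, with the stated error.

For the second claim, note that $\psi''\ge\log3-2\gamma>2/3$ on $[1/4,1/2]$.
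Hence $n^2\psi(x)\ge d^2/3$. All other terms in $\Delta(n,m)$ are $O(1+|d|)$.
\end{proof}

Adding $1$ to each of $n_1,\ldots,n_j$ changes the vector of offsets by
\[
u_j:=(1,\,1-\al,\ldots,1-\al,\,-\al,\,0,\ldots,0),
\]
where $-\al$ is in position $j+1$.

\begin{lemma}\label{l:vor}
Let $J\ge1$, $\eps\in\rr^{J+1}$ and $\vartheta\ge0$. Suppose that
$\|\eps\pm u_j\|^2\ge\|\eps\|^2-\vartheta$ for all $1\le j\le J$ and both signs.
Then
\[
|\eps_1|\,\le\,\frac{1+\al}2+\al^J|\eps_{J+1}|+\frac\vartheta2\,.
\]
\end{lemma}

\begin{proof}
The hypothesis says that
$|\langle\eps,u_j\rangle|\le\frac12(\|u_j\|^2+\vartheta)$. Take the weights
$c_j=(1-\al)\al^{j-1}$ for $j<J$, and $c_J=\al^{J-1}$. Then $\sum c_j=1$ and
$\sum c_ju_j=(1,0,\ldots,0,-\al^J)$. Moreover,
\[
\sum_jc_j\|u_j\|^2=1+\al^2+(1-\al)^2\sum_jc_j(j-1)\le1+\al^2+\al(1-\al)=1+\al .
\]
Averaging the $J$ inequalities with these weights gives the result.
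\end{proof}

\subsection{Proof of Theorem~\ref{t:shape}}
Let $\eps(n):=m(n)-\al n+\beta$. For large $n$, apply \eqref{eq:E} with $m$ the
integer nearest to $\al n-\beta$. This gives $E(n)\ge E(m)-C$ with $m\le n/2$,
and hence $E(n)\ge-C\log n$ for $n\ge2$. Iterating the equality case of
\eqref{eq:E}, and using the second bound in Lemma~\ref{l:step}, gives
$E(n)\le C\log n-\eps(n)^2/4$. Thus
\begin{equation}\label{eq:crude}
\eps(n)=O\bigl(\sqrt{\log n}\,\bigr).
\end{equation}

Let $n_0>n_1>\cdots$ be the chain of $w^{(n)}$, and let
$J=\lfloor\frac12\log_4n\rfloor$. Then $n_i\ge\sqrt n/4$ for all $i\le J+1$.
For $j\le J$, add $1$ to each of $n_1,\ldots,n_j$, or subtract $1$ from each. By
\eqref{eq:crude}, all pairs $(n_{i-1},n_i)$ with $i\le J+1$ remain admissible
when $n$ is large. By optimality, the sum $\sum_{i=1}^{J+1}\Delta(n_{i-1},n_i)$
does not increase. By Lemma~\ref{l:step} and~\eqref{eq:crude}, the hypothesis of
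Lemma~\ref{l:vor} therefore holds with $\vartheta=O\bigl((\log n)^4/\sqrt n\bigr)$.
Since also $\al^J\eps_{J+1}\to0$, we conclude that
\[
|\eps(n)|\,\le\,\frac{1+\al}2+o(1).
\]
As $b_1=(1-\al)n+\beta-\eps(n)$, this is the claim about~$b_1$.

In particular, all offsets of the chain are bounded. Summing a geometric series
gives $n_i=\al^in+O(1)$ for $0\le i\le r$, and the estimate for $b_i$ follows.
Since $n_r=0$, we have $\al^rn=O(1)$, and so $r\ge k-O(1)$. If $r>k$, then
$n_k=O(1)$, and so $r\le k+O(1)$. By Theorem~\ref{t:greedy}, the other
maximizers differ from $w^{(n)}$ only in the first five entries, so the same
estimates hold for them.\qed

\subsection{Proof of Theorem~\ref{t:main}}
We need to show that $E(n)=-\theta D(n)+O(1)$.

Take the chain of $w^{(n)}$. It has $n_{r-1}=1$, its offsets are bounded, and
$n_i\le n_{i-1}/2$ for all~$i$. The errors in Lemma~\ref{l:step} therefore have
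a bounded sum, and \eqref{eq:E} gives
\[
E(n)=-\theta\sum_{i=1}^{r-1}\eps_i^2+O(1).
\]
Since $r=k+O(1)$, truncating the chain or padding it with zeros gives a
competitor in~\eqref{eq:D}. Hence $E(n)\le-\theta D(n)+O(1)$.

Conversely, let $n_0,\ldots,n_k$ attain the minimum in~\eqref{eq:D}. For each
$i$, the vector $(\eps_i,\ldots,\eps_k,0)$ satisfies the hypothesis of
Lemma~\ref{l:vor} with $\vartheta=0$. Hence
\begin{equation}\label{eq:bdd}
|\eps_i|<1\quad\text{for all }1\le i\le k,
\end{equation}
and so $n_i=\al^in+O(1)$. It follows that there is an absolute constant $i_0$
such that the pairs $(n_{i-1},n_i)$ are admissible for all $i\le k-i_0$. Also
$n_{k-i_0}=O(1)$. By \eqref{eq:E} and Lemma~\ref{l:step},
\[
E(n)\,\ge\,-\theta\sum_{i=1}^{k-i_0}\eps_i^2-O(1)\,\ge\,-\theta D(n)-O(1).
\]
This completes the proof.\qed

\section{Typical size of the rounding term}\label{s:round}

\subsection{The outline}
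The number $D(n)$ is the squared distance from a point to a lattice. The
coordinates of this point are, up to sign and shift, the numbers $\al^in$
modulo~$1$. We show that $\al$ is transcendental, which makes short blocks of
these coordinates equidistributed. The mean squared distance is then computed
from an electrical network.

\subsection{Transcendence}
The following fact is stated without proof in~\cite{MPP}, where Baker's theorem
is suggested as the tool. That theorem says that logarithms of algebraic numbers
which are linearly independent over $\qq$ are linearly independent over
$\overline\qq$, see \cite[Thm.~2.1]{Bak}.

\begin{lemma}\label{l:trans}
The number $\al$ is transcendental.
\end{lemma}

\begin{proof}
Suppose that $\al$ is algebraic. The positive numbers $2,\al,1-\al,1+\al$
generate a free abelian group. Expand \eqref{eq:alpha} in a basis of this group.
By Baker's theorem, every coefficient vanishes. So \eqref{eq:alpha} remains true
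when $\log$ is replaced by any homomorphism $\nu$ from this group to~$\qq$.

Let $\nu$ be an extension of the $2$-adic valuation to $\qq(\al)$, with
$\nu(2)=1$. Put $a=\nu(\al)$, $s=\nu(1-\al)$ and $t=\nu(1+\al)$. Then
\[
(1-\al)^2s-(1+\al)^2t+2\al a+2(1+\al^2)=0 .
\]
If $a>0$, then $s=t=0$. If $a<0$, then $s=t=a$. In both cases the left side is
positive. So $a=0$.

Since $(1-\al)+(1+\al)=2$, either $s=t\le1$, or $s\ne t$ and $\min\{s,t\}=1$. If
$t\le1$, then $s\ge t$, and the left side is at least $2(1-\al)^2>0$. Hence
$s=1<t$, and
\[
t=\frac{3-2\al+3\al^2}{(1+\al)^2}=1.31\ldots
\]
As $t$ is rational, $\al$ has degree at most $2$ over~$\qq$. But then $\nu$
takes values in $\frac12\zz$, a contradiction.
\end{proof}

\subsection{The mean squared distance}
For $e\in\rr^\ell$, put $e_0=e_{\ell+1}=0$ and
\[
Q_\ell(e):=\sum_{i=1}^{\ell+1}(e_i-\al e_{i-1})^2
=(1+\al^2)\sum_{i=1}^\ell e_i^2-2\al\sum_{i=2}^{\ell}e_{i-1}e_i\,.
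\]
For $y\in(\rr/\zz)^\ell$, let $\mathcal E_\ell(y)$ be the minimum of $Q_\ell(e)$
over $e\equiv y$. This is a continuous function on the torus. Denote its mean by
$\mu_\ell$.

We use a theorem of de Jong and Shokrieh~\cite{dJS}. Let $\Gamma$ be a connected
metric graph of total length $|\Gamma|$. Equip $H_1(\Gamma,\rr)$ with the
quadratic form $\sum_a|a|\,z_a^2$, where the sum is over edges $a$ of
length~$|a|$. Then the mean squared distance to the lattice $H_1(\Gamma,\zz)$ is
\begin{equation}\label{eq:dJS}
\frac{|\Gamma|}8-\frac{\tau(\Gamma)}2\,,\qquad\text{where}\quad
\tau(\Gamma)=\frac14\int_\Gamma\Bigl(\frac{d}{dx}\,\mathrm r(x,o)\Bigr)^2dx .
\end{equation}
Here $\mathrm r$ is the effective resistance and $o$ is any base point.
See~\cite{BR} for this formula for the tau invariant.

\begin{lemma}\label{l:mean}
We have $\mu_\ell/\ell\to\mu$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
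Let $\Gamma$ be the following fan. Take a path with $\ell$ edges of length
$(1-\al)^2$, and join each of its vertices to a hub $o$ by a spoke of
length~$\al$. In the basis of $H_1(\Gamma,\zz)$ given by the $\ell$ triangles,
the quadratic form is $Q_\ell$. So $\mu_\ell$ is given by~\eqref{eq:dJS}.

Consider the resistance between the hub and an end of the path. Adding a
triangle transforms it by
$\mathrm r\mapsto\bigl(\al^{-1}+((1-\al)^2+\mathrm r)^{-1}\bigr)^{-1}$. This map
is a contraction of $[0,\infty)$, with fixed point $\al(1-\al)$.

Now apply series and parallel reductions around an edge far from both ends of
the fan. The edge becomes an arc of a circle through~$o$. On a circle of
length~$c$, at distance $t$ along the circle from $o$, we have
$\frac{d}{dt}\mathrm r=1-2t/c$. For a spoke, in the limit, $c=\al+\frac12(1-\al)$
and $t\in[0,\al]$. The spoke contributes
\[
\int_0^\al\Bigl(1-\frac{4t}{1+\al}\Bigr)^2dt
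=\frac{3\al-6\al^2+7\al^3}{3(1+\al)^2}
\]
to the integral in~\eqref{eq:dJS}. For an edge of the path, in the limit,
$c=(1-\al)^2+2\al(1-\al)=1-\al^2$, and the edge is centered at $t=c/2$. It
contributes $(1-\al)^4/\bigl(3(1+\al)^2\bigr)$. Therefore
\[
\lim_{\ell\to\infty}\frac{\mu_\ell}\ell
=\frac18\Bigl(1-\al+\al^2-\frac{1-\al+3\al^3+\al^4}{3(1+\al)^2}\Bigr)=\mu .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:typical}}
Let $s=\beta/(1-\al)$ and $y_i=s-\al^i(n+s)$. In \eqref{eq:D}, substitute
$e_i=n_i+y_i$. Then $e_0=0$ and $\eps_i=e_i-\al e_{i-1}$. So $D(n)$ is the
minimum of $\sum_{i=1}^k(e_i-\al e_{i-1})^2$ over $e_i\equiv y_i\pmod1$. By
\eqref{eq:bdd}, a minimizer has $|e_i|<1/(1-\al)<2$.

The same bound holds for a minimizer in the definition of $\mathcal E_\ell$.
Indeed, changing $e_i$ by $\pm1$ shows that
\[
\bigl|(1+\al^2)e_i-\al(e_{i-1}+e_{i+1})\bigr|\le\tfrac12(1+\al^2).
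\]
At an index where $|e_i|$ is largest, this gives
$|e_i|\le\frac{1+\al^2}{2(1-\al)^2}<2$.

Fix $\ell$, and let $n$ be a uniformly random integer in $(N,2N]$. Put $K=k(N)$
and $B=\lfloor K/\ell\rfloor$, so that $k(n)=K+O(1)$. For $0\le b<B$, let
$y^{(b)}=(y_{b\ell+1},\ldots,y_{b\ell+\ell})$. Since all minimizers are bounded,
we can cut them into blocks, or concatenate them, at a cost of $O(1)$ per block.
Thus
\begin{equation}\label{eq:blocks}
D(n)=\sum_{b=0}^{B-1}\mathcal E_\ell\bigl(y^{(b)}\bigr)+O(B+\ell),
\end{equation}
with an absolute implied constant.

We claim that $B^{-1}\sum_b\mathcal E_\ell(y^{(b)})\to\mu_\ell$ in probability as
$N\to\infty$. This is the usual second moment argument for lacunary sums.
Approximate $\mathcal E_\ell$ uniformly by trigonometric polynomials. It is then
enough to prove, for each nonzero $z\in\zz^\ell$, that
\begin{equation}\label{eq:weyl}
\mathbb E\,\Bigl|\sum_{b=0}^{B-1}\exp\bigl(2\pi\mathrm i\,\langle z,y^{(b)}\rangle\bigr)\Bigr|^2=O(B).
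\end{equation}
By Lemma~\ref{l:trans}, the number $\xi=\sum_jz_j\al^j$ is nonzero. Expand the
square. The term indexed by $b<b'$ is a geometric sum in $n$ with frequency
$\pm\xi(\al^{b\ell}-\al^{b'\ell})$. Once $b$ exceeds a constant $b_0(z)$, the
absolute value of this frequency lies between $|\xi|(1-\al)\al^{b\ell}$
and~$1/2$. The term is then $O(\al^{-b\ell}/N)=O(\al^{K-b\ell})$, and these
terms add up to $O(B)$. There are only $O(B)$ other terms. This
proves~\eqref{eq:weyl} and the claim.

By \eqref{eq:blocks}, with probability tending to $1$ we have
$D(n)/k(n)=\mu_\ell/\ell+O(1/\ell)$. Letting $\ell\to\infty$ and using
Lemma~\ref{l:mean}, we see that $D(n)/k(n)\to\mu$ in probability. A diagonal
argument over dyadic intervals gives convergence along a set of density one.

Finally, let $a_0=1$, and let $a_{j+1}$ be the integer nearest to
$(a_j+\beta)/\al$. Then $a_j/\al\le a_{j+1}\le a_j/\al+3$, so that
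$k(a_j)=j+O(1)$. All offsets of the sequence $a_j,a_{j-1},\ldots,a_0$ are at
most $\al/2$ in absolute value. Hence $D(a_j)\le j\al^2/4+O(1)$, which gives the
bound on the $\liminf$. The last assertion of the theorem follows from
Theorem~\ref{t:main}.\qed

\section{Final remarks}\label{s:fin}

\subsection{}
Our results concern $v(n)$, and we have not been able to extend them to the
unrestricted maximum $u(n)$. We do not determine the limit of $n^{-2}\log u(n)$,
and the proof of its existence in~\cite{Set} gives no rate of convergence.
Already an error term $O(n\log n)$ for $\log u(n)$ would be of interest.

\subsection{}
The class can be enlarged somewhat without changing $v(n)$. Let $u\in S_p$ be
dominant, i.e.\ $132$-avoiding. By~\cite{FK}, the number $\Ups_{1^m\times u}$
counts plane partitions with entries at most~$m$, of a shape contained in the
staircase $(p-1,\ldots,1)$. Hence $\Ups_{1^m\times u}\le F(m,p)$. Since
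$\Ups_{w\times u}=\Ups_w\Ups_{1^m\times u}$ for $w\in S_m$, the number $v(n)$ is
also the maximum of $\Ups$ over all direct sums of dominant permutations.

\subsection{}
We do not know the upper and lower limits of $D(n)/k(n)$, or whether the lower
limit is positive. These are questions about the numbers $\al^in$ modulo~$1$ for
exceptional~$n$, which the averaging in Section~\ref{s:round} cannot see. It is
also natural to ask for a central limit theorem for $D(n)$ on the scale
$\sqrt{\log n}$. Our approach would need a quantitative form of
Lemma~\ref{l:trans}.

\end{document}
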